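\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Samp}{\mathbb{S}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cpy}{\mathrm{copy}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}

\title{Joint Laws and Independent Pullbacks\\ of Abstract Sample Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
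Conditional independence singles out a class of commuting squares in a category of sample spaces. Stein proved that, over any Markov category with conditionals, this class satisfies Simpson's axioms for independent pullbacks. His proof, like the later treatment by dagger categories, goes through the theory of a larger category whose morphisms are channels.

We give a short proof directly from the axioms of a Markov category. It consists of equations between joint laws, and uses neither the category of channels, nor its dagger structure, nor positivity. Descent and the sheaf property of random variables follow in a few more lines.
\end{abstract}

\section{Introduction}

A statement about random variables can be read in two ways. It may concern functions on a sample space, or only the joint law of those functions. Conditional independence is usually stated in the first way, although it depends only on a joint law.

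Simpson has axiomatized the first reading. He regards conditional independence as a property of commuting squares in a category of sample spaces \cite{simpson:independence}. Five axioms (IP1)--(IP5) define an \emph{independent pullback structure}, which underlies his logic of atomic sheaves \cite{simpson:atomic}. Markov categories \cite{cho-jacobs,fritz} are a setting for the second reading. The main theorem of Stein \cite{stein} connects the two: for every Markov category $\C$ with conditionals, the category $\Samp(\C)$ of sample spaces over $\C$ has an independent pullback structure. This covers discrete, Borel and Gaussian probability, as well as nondeterminism and name generation.

Stein works in the larger category $\Prb(\C)$ of probability spaces and channels. He uses that Bayesian inversion is a dagger on $\Prb(\C)$ \cite{fritz}, that the maps of sample spaces are its co-isometries \cite{ensarguet-perrone}, and the principle of relative positivity. The hardest axiom, (IP4), is then deduced from three propositions on mediating channels.

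Di Meglio, Heunen, Lemay, Perrone and Stein \cite{dagger-relations} have since put the subject on a dagger-categorical footing. They show that $\Prb(\C)$ has dilators, and that the co-isometries of any dagger category with dilators form an epi-regular independence category. In that language (IP1)--(IP3) have one-line proofs; see also \cite[Theorem~2.24]{dkr}. To apply these to $\Samp(\C)$, one first needs the dagger structure, the description of its co-isometries, and the translation of conditional independence into a dagger equation. Independent pullbacks then come from the theory of dilators.

We show that Stein's theorem can be proved without any of this preparation. Specifically,
\begin{enumerate}
\item we derive four elementary rules for joint laws from the definitions (Section~\ref{sec:spaces});
\item we prove one criterion for independence and verify the five axioms and descent with it (Section~\ref{sec:independence});
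\item we deduce that independent squares are pushouts and that random variables form sheaves (Section~\ref{sec:sheaves}).
\end{enumerate}
No outside result is used in the proofs. Stein's three propositions on channels play no role, but the appendix recovers them too. Two ideas guide the argument.

\paragraph{Factoring a conditional law}
Suppose that a random variable $d$ is a function of $f$. Then $f$ and $g$ are independent given $d$ exactly when the conditional law of $g$ given $f$ factors through $d$. This description is classical \cite{dawid}, and it has been used for squares of sample spaces in \cite[Lemma~A.1]{clocks}. Stein's criteria \cite[Section~IV]{stein} include a version in which the factor is a specified Bayesian inverse. We only ask that \emph{some} factor exists. Then no identity between different Bayesian inverses has to be checked, and (IP1), (IP3) and (IP4) are each proved by writing down a factor.

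\paragraph{Contraction and weak union}
Axioms (IP3) and (IP4) are forms of the contraction and weak union rules for conditional independence \cite{dawid}, which have synthetic versions in \cite{cho-jacobs,fritz}. We do not invoke those results, but they explain why (IP4) is easy. An independent pullback is a space of pairs, and one coordinate of the pair is the variable being conditioned on. So it is enough to predict the other coordinate.

\section{Sample Spaces and Joint Laws}\label{sec:spaces}

\noindent This section fixes notation and collects the rules of calculation. The definitions are those of \cite{fritz,stein}, and the rules are standard. We include their proofs so that the whole argument is on the page.

\subsection{Recap: Markov Categories}

\noindent A \emph{Markov category} is a symmetric monoidal category $(\C,\otimes,I)$ with $I$ terminal, in which every object carries a commutative comonoid $(\cpy,\del)$. The copy morphism of $X \otimes Y$ is required to be $\cpy_X \otimes \cpy_Y$ followed by the swap of the two middle factors. We suppress associators and unitors.

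The \emph{pairing} $\pair{a_1,\dots,a_n}$ of morphisms $a_i : \Omega \to A_i$ is the $n$-fold copy followed by $a_1 \otimes \dots \otimes a_n$. By the axioms, nested pairings can be flattened, symmetries permute the entries, and
\[ (c_1 \otimes \dots \otimes c_n)\pair{a_1,\dots,a_n} = \pair{c_1a_1,\dots,c_na_n}. \]
Taking $c_i = \del$ deletes the $i$th entry. The projections out of $X \otimes Y$ satisfy $\pair{\pi_1,\pi_2} = \id$ and $\pair{\pi_i,\pi_i} = \cpy \circ \pi_i$. We use these facts without comment.

\subsection{Joint Laws and Maps}

\begin{definition}
A \emph{sample space} $\Om$ is an object $\Omega$ with a state $p_\Om : I \to \Omega$. The \emph{joint law} of arbitrary morphisms $a_i : \Omega \to A_i$ of $\C$ is the state
\[ [a_1,\dots,a_n]_\Om = \pair{a_1,\dots,a_n} \circ p_\Om . \]
\begin{enumerate}
\item Parallel morphisms $a,b$ are \emph{almost surely equal}, written $a =_\Om b$, if $[\id,a]_\Om = [\id,b]_\Om$.
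\item A morphism $f$ is \emph{a.s.\ deterministic} if $\pair{f,f} =_\Om \cpy \circ f$.
\item A \emph{map} $f : \Om \to \bX$ is an a.s.\ deterministic morphism with $f p_\Om = p_\bX$.
\end{enumerate}
The category $\Samp(\C)$ consists of the sample spaces and the maps between them, up to almost sure equality.
\end{definition}

\noindent A \emph{Bayesian inverse} of a map $f : \Om \to \bX$ is a morphism $f^\dagger : X \to \Omega$ of $\C$ with
\begin{equation}\label{eq:bayes}
[\id,f]_\Om = [f^\dagger,\id]_\bX .
\end{equation}
Deleting the second entry shows that $f^\dagger p_\bX = p_\Om$.

\textbf{Assumption:} From now on, every map has a Bayesian inverse. This holds if $\C$ has conditionals, since \eqref{eq:bayes} says that $f^\dagger$ is a conditional of the state $[\id,f]_\Om$ given its second factor. The symbol $f^\dagger$ denotes any solution of \eqref{eq:bayes}.

\begin{lemma}\label{lem:rules}
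The following rules hold.
\begin{enumerate}
\item[(R1)] Postcomposition and pairing preserve $=_\Om$. Almost surely equal entries can be exchanged in a joint law.
\item[(R2)] If $f,g$ are a.s.\ deterministic, so is $\pair{f,g}$.
\item[(R3)] For a map $f : \Om \to \bX$, we have $\pair{a,b}f =_\Om \pair{af,bf}$. Hence $[a,b]_\bX = [af,bf]_\Om$.
\item[(R4)] For a map $f : \Om \to \bX$, we have $a =_\bX b$ iff $af =_\Om bf$. Also, $a$ is a.s.\ deterministic iff $af$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(R1) Let $[\id,a]_\Om = [\id,b]_\Om$. Applying $\id \otimes c$ gives $ca =_\Om cb$. Applying $\pair{c_1,\dots,c_n} \otimes \id$ gives
\[ [c_1,\dots,c_n,a]_\Om = [c_1,\dots,c_n,b]_\Om , \]
and the case $c_1 = \id$ is the claim about pairing.

(R2) By (R1), $\pair{f,f,g,g} =_\Om \pair{\cpy \circ f,\cpy \circ g}$. Now swap the two middle factors.

(R3) Apply $a \otimes b$ to $\cpy \circ f =_\Om \pair{f,f}$.

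(R4) By (R3) and \eqref{eq:bayes} respectively,
\begin{align*}
[\id,a]_\bX &= (f \otimes \id)\,[\id,af]_\Om, \\
[\id,af]_\Om &= (f^\dagger \otimes \id)\,[\id,a]_\bX .
\end{align*}
So each of these two states determines the other, which is the first claim. For the second, apply the first to $\pair{a,a}$ and $\cpy \circ a$, and use (R3).
\end{proof}

\noindent By (R1) and (R4), composition in $\Samp(\C)$ is well defined. Rule (R1) will be used silently.

\section{The Independence Structure}\label{sec:independence}

\noindent We consider squares of maps
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Om \arrow[r,"f"] \arrow[d,"g"'] & \bX \arrow[d,"u"] \\
\bY \arrow[r,"v"'] & \bZ
\end{tikzcd}
\end{equation}
and rectangles (AB) formed from two commutative squares
\begin{equation}\label{eq:rectangle}
\begin{tikzcd}
\Om \arrow[r,"f"] \arrow[d,"g"'] \arrow[dr,phantom,"\text{(A)}"] &
\bX \arrow[r,"h"] \arrow[d,"u"] \arrow[dr,phantom,"\text{(B)}"] &
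\bX' \arrow[d,"w"] \\
\bY \arrow[r,"v"'] & \bZ \arrow[r,"k"'] & \bZ'.
\end{tikzcd}
\end{equation}

\begin{definition}[{\cite{stein}}]
A commutative square \eqref{eq:square} in $\Samp(\C)$, with diagonal $d = uf = vg$, is \emph{independent} if there are morphisms $\phi : Z \to X$ and $\psi : Z \to Y$ of $\C$ with
\begin{equation}\label{eq:independent}
[f,d,g]_\Om = [\phi,\id,\psi]_\bZ .
\end{equation}
It is an \emph{independent pullback} if, in addition, for each independent square $(f',g')$ over the same cospan $(u,v)$ there is a unique map $m$ with $fm = f'$ and $gm = g'$.
\end{definition}

\begin{theorem}[Stein]\label{thm:main}
The independent squares form an independent pullback structure on $\Samp(\C)$ in the sense of \cite{simpson:atomic}. That is:
\begin{enumerate}
\item[] \textbf{(IP1)} A commutative square \eqref{eq:square} with $v = \id$ is independent.
\item[] \textbf{(IP2)} The reflection of an independent square in its diagonal is independent.
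\item[] \textbf{(IP3)} In \eqref{eq:rectangle}, independence of (A) and (B) implies that of (AB).
\item[] \textbf{(IP4)} In \eqref{eq:rectangle}, if (B) is an independent pullback, then independence of (AB) implies that of (A).
\item[] \textbf{(IP5)} There is an independent pullback over each cospan.
\end{enumerate}
\end{theorem}

\noindent The proof occupies the rest of this section. It rests on one calculation, which inserts the conditioning variable into a joint law.

\begin{lemma}\label{lem:insert}
Let $f,g,u$ be maps as in \eqref{eq:square}, and let $\psi : Z \to Y$ be a morphism of $\C$. If $[f,g]_\Om = [\id,\psi u]_\bX$, then
\[ [f,uf,g]_\Om = [\id,u,\psi u]_\bX = [u^\dagger,\id,\psi]_\bZ . \]
\end{lemma}
\begin{proof}
For the first equality, apply $\pair{\id,u} \otimes \id$ to the hypothesis and use (R3) for $f$. For the second, apply $\id \otimes \pair{\id,\psi}$ to $[\id,u]_\bX = [u^\dagger,\id]_\bZ$ and use (R3) for $u$.
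\end{proof}

\noindent Given a cospan $(u,v)$, define the state
\begin{equation}\label{eq:rho}
\rho = [u^\dagger,v^\dagger]_\bZ = [\id,v^\dagger u]_\bX .
\end{equation}
The two expressions agree, by applying $\id \otimes v^\dagger$ to \eqref{eq:bayes} for $u$.

\begin{lemma}\label{lem:criterion}
For a commutative square \eqref{eq:square}, the following are equivalent:
\begin{enumerate}
\item[(I)] the square is independent;
\item[(II)] $[f,g]_\Om = \rho$;
\item[(III)] $[f,g]_\Om = [\id,\psi u]_\bX$ for some $\psi : Z \to Y$ in $\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (I). Deleting the last entry of \eqref{eq:independent} gives
\[ [\phi,\id]_\bZ = [f,uf]_\Om = [\id,u]_\bX = [u^\dagger,\id]_\bZ , \]
so $\phi =_\bZ u^\dagger$. In the same way $\psi =_\bZ v^\dagger$. Deleting the middle entry of \eqref{eq:independent} now gives (II). Next, (II) implies (III) by \eqref{eq:rho}, and (III) implies (I) by Lemma~\ref{lem:insert}.
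\end{proof}

\noindent For finite probability spaces, (III) reads $\Pr(g = y \mid f = x) = \psi(y \mid u(x))$ for all $y$ and all $x$ of positive probability.

\subsection{Independent Pullbacks}

\noindent The \emph{relative product} of the cospan $(u,v)$ is the sample space $\bR = (X \otimes Y,\rho)$ \cite{simpson:independence,stein}. The marginals of $\rho$ are $u^\dagger p_\bZ = p_\bX$ and $v^\dagger p_\bZ = p_\bY$, so the projections are maps $\bX \leftarrow \bR \to \bY$.

\begin{proposition}\label{prop:product}
The projections of $\bR$ form an independent pullback over $(u,v)$. The mediating map from an independent square $(f,g)$ is $\pair{f,g}$.
\end{proposition}
\begin{proof}
We have $[\pi_1,\pi_2]_\bR = \rho = [\id,v^\dagger u]_\bX$. Lemma~\ref{lem:insert} does not assume a commutative square, so we may apply it, and then apply it again with $X$ and $Y$ exchanged:
\[ [\pi_1,u\pi_1,\pi_2]_\bR = [u^\dagger,\id,v^\dagger]_\bZ = [\pi_1,v\pi_2,\pi_2]_\bR . \]
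Since $\pair{\pi_1,\pi_2} = \id$, equality of the outer terms means $u\pi_1 =_\bR v\pi_2$. So the square commutes, and the display shows that it is independent.

If \eqref{eq:square} is independent, then $\pair{f,g}$ is a map $\Om \to \bR$ by (R2) and (II), and it mediates. Any mediating map $m$ satisfies $m = \pair{\pi_1,\pi_2}m =_\Om \pair{f,g}$ by (R3).
\end{proof}

\noindent Two independent pullbacks over one cospan are isomorphic through their mediating maps. Hence, \emph{if \eqref{eq:square} is an independent pullback, then $\pair{f,g} : \Om \to \bR$ is invertible.}

\subsection{Verification of the Axioms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(IP1)} Here $g = uf$, so $[f,g]_\Om = [\id,u]_\bX$ by (R3). This is (III) with $\psi = \id$.

\textbf{(IP2)} Exchange the outer entries in \eqref{eq:independent}.

\textbf{(IP3)} By (III) for (A) and (B), there are $\psi,\chi$ with
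\[ [f,g]_\Om = [\id,\psi u]_\bX, \qquad [h,u]_\bX = [\id,\chi w]_{\bX'} . \]
Apply $h \otimes \id$ to the first equation and $\id \otimes \psi$ to the second:
\[ [hf,g]_\Om = [h,\psi u]_\bX = [\id,\psi\chi w]_{\bX'} . \]
This is (III) for (AB).

\textbf{(IP4)} As (B) is an independent pullback, there is a map $r$ with $r\pair{h,u} =_\bX \id$. By (III) for the reflection of (AB), there is $\chi : Z' \to X'$ with $[g,hf]_\Om = [\id,\chi kv]_\bY$. The first equality of Lemma~\ref{lem:insert} inserts $vg = uf$ into this law. After swapping the last two entries, it reads
\[ [g,hf,uf]_\Om = [\id,\chi kv,v]_\bY . \]
By (R3), the last two entries combine to $\pair{h,u}f$ on the left and to $\pair{\chi k,\id}v$ on the right. Applying $\id \otimes r$ and using (R4), we get
\[ [g,f]_\Om = [\id,\psi v]_\bY \quad\text{with}\quad \psi = r\pair{\chi k,\id} . \]
This is (III) for the reflection of (A).

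\textbf{(IP5)} This is Proposition~\ref{prop:product}.
\end{proof}

\subsection{Descent}

\noindent Simpson's descent property \cite[Definition~6.2]{simpson:atomic} also follows, together with its converse.

\begin{proposition}\label{prop:descent}
Let \eqref{eq:square} commute, and let $m : \Om' \to \Om$ be a map. The square $(fm,gm)$ over $(u,v)$ is independent if and only if the square $(f,g)$ is.
\end{proposition}
\begin{proof}
By (R3), $[fm,gm]_{\Om'} = [f,g]_\Om$. Now use (II).
\end{proof}

\section{Probability Sheaves}\label{sec:sheaves}

\noindent For an object $V$ of $\C$, let $\RE(V)(\Om)$ be the set of a.s.\ deterministic morphisms $\Omega \to V$, up to $=_\Om$. By (R4), precomposition makes this a presheaf on $\Samp(\C)$, the presheaf of \emph{random elements} \cite{stein}.

A presheaf $F$ is an \emph{atomic sheaf} if the following holds for every map $u : \bX \to \bZ$. Whenever $a \in F(\bX)$ satisfies $a \cdot f = a \cdot g$ for all parallel maps $f,g$ with $uf = ug$, there is a unique $c \in F(\bZ)$ with $c \cdot u = a$. As in \cite{simpson:atomic}, we obtain this condition by gluing along independent squares. The glued element is the one in Stein's proof of the pushout property.

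\begin{proposition}\label{prop:glue}
Let \eqref{eq:square} be independent, and let $a \in \RE(V)(\bX)$ and $b \in \RE(V)(\bY)$ satisfy $af = bg$. There is a unique $c \in \RE(V)(\bZ)$ with $cu = a$ and $cv = b$.
\end{proposition}
\begin{proof}
Take $\psi$ from (III) and put $c = b\psi$. Then
\[ [\id,a]_\bX = [f,af]_\Om = [f,bg]_\Om = [\id,cu]_\bX , \]
so $cu =_\bX a$. By (R4), $c$ is a.s.\ deterministic and is determined by this equation. Finally $cvg =_\Om cuf =_\Om af =_\Om bg$, and (R4) cancels $g$.
\end{proof}

\begin{proposition}
Independent squares are pushouts in $\Samp(\C)$. The presheaves $\RE(V)$ and all representable presheaves are atomic sheaves.
\end{proposition}
\begin{proof}
In Proposition~\ref{prop:glue} we have $cp_\bZ = ap_\bX$. So if $a,b$ are maps into some sample space, then so is $c$. This is the pushout property. For the sheaf conditions, apply the proposition to the relative product of $u$ with itself, taking $b = a$.
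\end{proof}

\section{Conclusion}

\noindent The independent pullback structure on $\Samp(\C)$ comes from a single fact, Lemma~\ref{lem:insert}: a function of $f$ can be inserted into a joint law of $f$ and $g$. This yields the criterion for independence, the commutativity of the relative product, and (IP4).

We used conditionals only to obtain Bayesian inverses of maps, and this assumption cannot be weakened. Indeed, (IP1) for the square with $f = \id$ and $g = u$ asks for $[\id,u,u]_\bX = [\phi,\id,\psi]_\bZ$. Deleting the last entry shows that $\phi$ is a Bayesian inverse of $u$.

\section*{Appendix: Mediating Channels}

\noindent Nothing above depends on this appendix. It derives the three propositions on channels from \cite[Section~IV-B]{stein}, which are of interest in their own right.

A \emph{channel} $\phi : \Om' \to \Om$ is any morphism of $\C$ with $\phi p_{\Om'} = p_\Om$, up to $=_{\Om'}$. As in \cite{dagger-relations}, we represent it by a span of maps. Let $\bW = (\Omega' \otimes \Omega,[\id,\phi]_{\Om'})$, with projections $s : \bW \to \Om'$ and $t : \bW \to \Om$, so that $[s,t]_\bW = [\id,\phi]_{\Om'}$.

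\begin{lemma}\label{lem:span}
If maps $f : \Om \to \bX$ and $f' : \Om' \to \bX$ satisfy $f\phi =_{\Om'} f'$, then $ft =_\bW f's$.
\end{lemma}
\begin{proof}
We have
\[ [f's,ft]_\bW = [f',f\phi]_{\Om'} = [f',f']_{\Om'} = [\id,\id]_\bX . \]
So $\pair{f's,ft}$ is a map from $\bW$ to $\bD = (X \otimes X,[\id,\id]_\bX)$. The map $\cpy : \bX \to \bD$ equalizes the two projections, so $\pi_1 =_\bD \pi_2$ by (R4). Precompose with $\pair{f's,ft}$.
\end{proof}

\noindent Let $(f,g)$ and $(f',g')$ be commutative squares over $(u,v)$, with vertices $\Om$ and $\Om'$. A channel $\phi : \Om' \to \Om$ \emph{mediates} if $f\phi =_{\Om'} f'$ and $g\phi =_{\Om'} g'$.

\begin{proposition}
The following hold.
\begin{enumerate}
\item If a mediating channel exists, then one square is independent iff the other is.
\item If both squares are independent, then a mediating channel exists.
\item An independent square $(f,g)$ is an independent pullback iff each independent square $(f',g')$ has exactly one mediating channel into it.
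\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem:span}, the squares $(ft,gt)$ and $(f's,g's)$ are equal. Apply Proposition~\ref{prop:descent} to $t$ and to $s$.

(2) Let $m = \pair{f,g}$ and $m' = \pair{f',g'}$ be the maps into $\bR$. By \eqref{eq:bayes} and (R3),
\[ [mm^\dagger,\id]_\bR = [m,m]_\Om = [\id,\id]_\bR , \]
so $mm^\dagger =_\bR \id$. Therefore the channel $m^\dagger m'$ mediates.

(3) Suppose that $(f,g)$ is an independent pullback, so that $m$ is invertible. For a mediating channel $\phi$, Lemma~\ref{lem:span} and (R3) give $mt = m's$, that is, $t = m^{-1}m's$. Hence
\[ [\id,\phi]_{\Om'} = [s,t]_\bW = [\id,m^{-1}m']_{\Om'} , \]
which determines $\phi$. Conversely, suppose that mediating channels are unique. Both $m^\dagger m$ and $\id$ mediate from $(f,g)$ to itself, so $m^\dagger m =_\Om \id$. By (R4), $m^\dagger$ is a map. It is inverse to $m$, so the square is isomorphic to the relative product.
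\end{proof}

\end{document}
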